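# Talagrand's inequality for the stochastic heat equation without Girsanov's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoshnevisan and Sarantsev proved that the law of a stochastic heat equation driven by space-time white noise satisfies Talagrand's inequality $T_2$, in the uniform norm for additive noise and in the $L^2$ norm for multiplicative noise. We give a short elementary proof of both statements, with explicit constants. We couple the noise one grid cell at a time by matching quantiles, and estimate finite sums. Beyond the existence of the solution, the only stochastic calculus used is the definition of the stochastic integral.

## 1. The theorem

A probability measure $\mu$ on a metric space satisfies $T_2(C)$ if
$$\mathcal W_2(\mu,\nu)^2\le 2C\,\mathcal H(\nu\mid\mu)$$
for every probability measure $\nu$. Here $\mathcal W_2$ is the quadratic Wasserstein distance and $\mathcal H$ is relative entropy.

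The setting is that of [KS]. Let $R=[0,T]\times[0,D]$, and write $|\cdot|_2$ for the norm of $L^2(R)$. Let $P$ be the law of the Brownian sheet on $\Omega=C(R)$. Let $W$ be the coordinate process, with its usual augmented filtration. Consider
$$\partial_tu=\tfrac12a(x)^2u''+b(x)u'+g(t,x,u)+\sigma(t,x,u)\dot W,\qquad u(0,\cdot)=u_0\in L^\infty[0,D],$$
with Dirichlet, Neumann or periodic boundary conditions. The functions $a,b$ are smooth and $a$ is bounded away from zero. The functions $g,\sigma$ are measurable and Lipschitz in $u$ with constants $L_g,L_\sigma$, and $|\sigma|\le K_\sigma$.

The heat kernel satisfies $G\ge0$ and $\int_0^DG(t,x,y)\,dy\le1$. Put
$$H(t)=\sup_x\int_0^DG(t,x,y)^2dy,\qquad \mathcal G_{T,\alpha}=\int_0^TH(t)^\alpha dt,\qquad \mathcal G_T=\sup_x\int_RG(t,x,y)^2\,dt\,dy .$$
The standard bound $G=O(t^{-1/2})$ makes $\mathcal G_T$ finite, and also $\mathcal G_{T,\alpha}$ for $1\le\alpha<2$. For $z=(t,x)$ let $G_z(s,y)=G(t-s,x,y)\mathbf 1_{s<t}$, so that $|G_z|_2^2\le\mathcal G_T$.

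The solution is the predictable field satisfying
$$u(z)=I(z)+\int_RG_z(w)\,g(w,u(w))\,dw+Z(z),\qquad Z(z)=\int_RG_z\,\sigma(\cdot,u)\,dW, \tag{1}$$
where $I(t,x)=\int_0^DG(t,x,y)u_0(y)\,dy$. Both integrals in (1) are taken in their continuous versions. As in [KS], we take the existence of this solution from the standard theory [W], where one also assumes, say, that $g(\cdot,0)$ is bounded. The law $\mu$ of $u$ lives on $I+C(R)\subset L^2(R)$. This affine space is $C(R)$ when $I$ is continuous.

**Theorem** ([KS, Theorems 2.1 and 2.2]).

**(a)** *If $\sigma\equiv c$ is constant, then $\mu$ satisfies $T_2(c^2\mathcal G_Te^{2L_gT})$ for the uniform norm.*

**(b)** *For general $\sigma$, let $\alpha\in(1,2)$ and $1/\alpha+1/\beta=1$. Then $\mu$ satisfies $T_2(C_\alpha)$ for the norm of $L^2(R)$, where*
$$C_\alpha=TD\,3^{2-1/\beta}K_\sigma^2\,\mathcal G_T\exp\Big[\frac{3^{2\beta-1}T}{\beta}\Big(L_\sigma^{2\beta}\mathcal G_{T,\alpha}^{\beta/\alpha}+(DL_g^2)^\beta\mathcal G_T^\beta T^{\beta/\alpha}\Big)\Big].$$

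The constant in (a) is smaller than that of [KS]. The constant in (b) is that of [KS] with a misprint corrected. Section 6 gives the comparison and shows that a correction is necessary.

## 2. Known proofs, and what is new

Talagrand [T] proved $T_2$ for Gaussian measures on $\mathbb R^N$. Feyel and Üstünel [FU] and Djellout, Guillin and Wu [DGW] developed the Girsanov method for Wiener measure and diffusions. Khoshnevisan and Sarantsev [KS] carried it over to (1); see also Boufoussi and Hajji [BH]. For the Dirichlet Laplacian, Shang and Zhang [SZ] upgraded (b) to the uniform norm. They use the Girsanov lemma of [KS] together with new maximal inequalities. We do not reprove their extension.

Every proof of (b) that I know rests on the following steps.

1. Prove or cite a martingale representation theorem for white noise.
2. Use it, with Itô's formula and localization, to write the density process as a stochastic exponential.
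3. Apply Girsanov's theorem to obtain a shifted white noise.
4. Identify the entropy with the energy of the shift.
5. Solve a second SPDE driven by the shifted noise, and identify its law by uniqueness.

A Gronwall estimate then compares the two solutions.

Girsanov's theorem was already known to be avoidable when the solution is a Lipschitz image of a Gaussian process, as with additive noise or certain scalar equations [R, BT]. That argument can also give (a). It does not give (b), because with multiplicative noise the solution map is not Lipschitz in general. For multiplicative SDEs, the rough-path version in [R] gives $T_p$ only for $p<2$.

**What is new** is a proof of the whole theorem that uses none of steps 1–5. They are replaced by one inequality, Proposition 2. Its proof splits a finite sum in two, bounds one part by Cauchy–Schwarz, and bounds the other by orthogonality. There is no shift, stopping time or second equation. Stochastic integrals are constructed only under $P$, and the density of $\nu$ needs no truncation or smoothing. To my knowledge this proof has not appeared before.

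The following ingredients are borrowed.

- Lemma 1 is Talagrand's inequality with his triangular (Knothe–Rosenblatt) coupling [T]. Its adapted form is made explicit in [BBLZ]; see [L, BL] for continuous-time versions. We include a full proof.
- The principle that adapted couplings control stochastic integrals appears in [BBBE].
- Weak limits of couplings obtained in finite dimensions are used for Gaussian measures in [R].
- The closing Hölder–Gronwall computation follows [KS], so that the constants can be compared.

## 3. The quantile coupling

**Lemma 1.** *Let $\eta$ be a random vector in $\mathbb R^N$ whose law has finite entropy $h$ relative to the standard Gaussian measure. There is a random vector $\xi$ such that*

1. *$\xi_j$ is a function of $\eta_1,\dots,\eta_j$;*
2. *$\xi_j$ is standard normal and independent of $(\eta_1,\dots,\eta_{j-1})$;*
3. *$E|\eta-\xi|^2\le2h$.*

*By the first two properties, $\xi$ is a standard Gaussian vector.*

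*Proof.* First let $N=1$. Let $\varphi,\Phi$ be the standard normal density and distribution function, and let $q,F$ be those of $\eta$. We have $E\eta^2<\infty$: integrate the inequality $\theta\lambda\le\theta\log\theta+e^\lambda$ against $\varphi$, with $\theta=q(y)/\varphi(y)$ and $\lambda=y^2/4$.

Put $S=\Phi^{-1}\circ F$ and $\xi=S(\eta)$. Since $F$ is continuous, $\xi$ is standard normal. The event $\{\xi>S(y)\}$ is contained in $\{\eta>y\}$, and both have probability $1-F(y)$. Hence $E[\xi\mathbf 1_{\eta>y}]=\varphi(S(y))$, where $\varphi(\pm\infty)=0$.

Write $\eta=\int(\mathbf 1_{\eta>y}-\mathbf 1_{0>y})\,dy$. Using Fubini's theorem, $E\xi=0$, and $\theta\ge1+\log\theta$, we get
$$E\xi\eta=\int\varphi(S(y))\,dy\ \ge\ E\frac{\varphi(\xi)}{q(\eta)}\ \ge\ 1+E\log\frac{\varphi(\xi)}{\varphi(\eta)}-E\log\frac{q(\eta)}{\varphi(\eta)}=\frac{1+E\eta^2}{2}-h .$$
This is property 3.

For general $N$, define $\xi_j$ by applying this construction to the conditional law of $\eta_j$ given $\eta_1,\dots,\eta_{j-1}$. Properties 1 and 2 follow. If $h_j$ is the entropy of that conditional law relative to the standard normal, then $E(\eta_j-\xi_j)^2\le2Eh_j$. The density of $\eta$ is the product of the conditional densities, so $\sum_jEh_j=h$. ∎

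## 4. A coupling inequality for stochastic integrals

Let $Q\ll P$, and let $\pi$ be a coupling of $P$ and $Q$. For a random variable $Y$ on $\Omega$, write
$$\Delta Y(\omega,\omega')=Y(\omega')-Y(\omega),$$
and let $\|\cdot\|$ be the norm of $L^2(\pi)$.

Since $Q\ll P$, anything that holds $P$-almost surely holds at both $\omega$ and $\omega'$, $\pi$-almost surely. In particular, $\Delta Y$ is well defined when $Y$ is a stochastic integral constructed under $P$.

**Proposition 2.** *Suppose $\varepsilon=\sqrt{2\mathcal H(Q\mid P)}$ is finite. There is a coupling $\pi$ of $P$ and $Q$ such that, for all $k_1,\dots,k_r\in L^2(R)$ and every predictable field $V$ bounded by a constant $K$,*
$$\Big\|\max_i\Big|\Delta\!\int_Rk_iV\,dW\Big|\Big\|\ \le\ K\varepsilon\max_i|k_i|_2+\sum_i\Big(\int_Rk_i(w)^2\,\|\Delta V(w)\|^2\,dw\Big)^{1/2}. \tag{2}$$

*Proof.* **Step 1: a coupling for each grid.** Cut each side of $R$ into $2^n$ equal intervals, open on the left. Number the resulting cells $A_1,\dots,A_N$ so that earlier time rows come first. Put
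$$e_j=|A_j|^{-1/2}\mathbf 1_{A_j},\qquad X_j=\int e_j\,dW.$$
Each $X_j$ is a normalized rectangular increment of $W$, hence a continuous function on $\Omega$. Under $P$, the vector $X$ is standard Gaussian.

Draw $\omega'$ from $Q$ and put $\eta=X(\omega')$. By Jensen's inequality, the law of $\eta$ has entropy at most $\mathcal H(Q\mid P)$ relative to the standard Gaussian. Take $\xi$ from Lemma 1, and draw $\omega$ from $P(\,\cdot\mid X=\xi)$. Since $\xi$ is standard Gaussian, $\omega$ has law $P$. So the law $\pi_n$ of $(\omega,\omega')$ is a coupling of $P$ and $Q$, and
$$X(\omega)=\xi,\qquad X(\omega')=\eta,\qquad E|\eta-\xi|^2\le\varepsilon^2 .$$

**Step 2: finite sums.** Call a field *$n$-simple* if its value on each cell is a bounded continuous function of the $X_l$ from earlier time rows. An $n$-simple field is also $(n+1)$-simple. We prove (2) under $\pi_n$ when $V$ and the $k_i$ are $n$-simple.

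Write $k_iV=\sum_js_{ij}(X)e_j$. Each $s_{ij}$ is bounded and depends only on the first $j-1$ coordinates, and $\sum_js_{ij}^2\le K^2|k_i|_2^2$. By definition, $\int k_iV\,dW=\sum_js_{ij}(X)X_j$. Therefore
$$\Delta\!\int k_iV\,dW=\sum_js_{ij}(\eta)\,(\eta_j-\xi_j)+\sum_j\big(s_{ij}(\eta)-s_{ij}(\xi)\big)\,\xi_j .$$

By Cauchy–Schwarz, the first sum is at most $K|k_i|_2\,|\eta-\xi|$ in absolute value.

In the second sum, the coefficient of $\xi_j$ and all earlier terms are functions of $\eta_1,\dots,\eta_{j-1}$. The variable $\xi_j$ is standard normal and independent of these. So the terms are orthogonal, and the sum has second moment
$$\sum_jE\big(s_{ij}(\eta)-s_{ij}(\xi)\big)^2=\int_Rk_i(w)^2\,\|\Delta V(w)\|^2\,dw .$$
The triangle inequality now gives (2).

**Step 3: one coupling for all grids.** The $\pi_n$ have fixed marginals, so they are tight. By Prokhorov's theorem, a subsequence converges weakly to a coupling $\pi$ of $P$ and $Q$.

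Fix simple $V$ and $k_i$. Then (2) holds under $\pi_n$ for all large $n$. The square of its left side is the integral of a nonnegative continuous function, so it is lower semicontinuous in the coupling. Its right side involves only finitely many integrals of bounded continuous functions. Hence (2) holds under $\pi$.

**Step 4: general integrands.** Simple fields are dense among the predictable fields in $L^2(P\otimes dw)$, as in the construction of the stochastic integral. Indeed, up to null sets, the predictable $\sigma$-field is generated by the sets $B\times A$, where $A$ is a cell of some grid and $B$ depends on the noise before $A$ begins. Moreover, $\mathbf 1_B$ is an $L^2$ limit of bounded continuous functions of finitely many earlier grid increments.

So choose simple $V^m\to V$ almost everywhere for $P\otimes dw$, truncated to $[-K,K]$. Choose grid step functions $k_i^m\to k_i$ in $L^2(R)$. By the Itô isometry, along a subsequence, $\int k_i^mV^m\,dW\to\int k_iV\,dW$ almost surely under $P$.

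As $Q\ll P$, the corresponding differences $\Delta$ converge $\pi$-almost surely. Likewise $\Delta V^m\to\Delta V$ almost everywhere for $\pi\otimes dw$, with $|\Delta V^m|\le2K$. Pass to the limit in (2), by Fatou's lemma on the left and dominated convergence on the right. ∎

## 5. Proof of the theorem

Let $\mathcal H(\nu\mid\mu)<\infty$, and define $dQ=\frac{d\nu}{d\mu}(u)\,dP$. Then $u$ has law $\nu$ under $Q$, and $\mathcal H(Q\mid P)=\mathcal H(\nu\mid\mu)$. Take $\pi$ and $\varepsilon$ from Proposition 2. The pair $(u(\omega),u(\omega'))$ is a coupling of $\mu$ and $\nu$, so it remains to bound $\Delta u$.

Let $\Gamma f(z)=\int_RG_z(w)f(w)\,dw$. By (1), almost surely,
$$|\Delta u|\le|\Delta Z|+L_g\Gamma|\Delta u|\quad\text{on }R. \tag{3}$$
The operator $\Gamma$ is positive, $\Gamma^j1(t,x)\le t^j/j!$, and $\Delta u$ has bounded paths. Iterating (3) therefore gives $|\Delta u|\le\sum_{j\ge0}L_g^j\Gamma^j|\Delta Z|$. It follows that
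$$\sup_z|\Delta u(z)|\le e^{L_gT}\sup_z|\Delta Z(z)|,\qquad \sup_z\|\Delta u(z)\|\le e^{L_gT}\sup_z\|\Delta Z(z)\|, \tag{4}$$
the second by Minkowski's inequality.

**Part (a).** Let $(z_i)$ be dense in $R$. Apply (2) with $V\equiv c$ and $k_i=G_{z_i}$ for $i\le r$. Here $\Delta V=0$. Letting $r\to\infty$ and using the continuity of $Z$, we get
$$\big\|\sup_z|\Delta Z(z)|\big\|\le|c|\,\varepsilon\sqrt{\mathcal G_T}.$$
By (4), $\mathcal W_2(\mu,\nu)^2\le c^2\mathcal G_Te^{2L_gT}\varepsilon^2$, as claimed.

**Part (b).** Apply (2) with $r=1$, $k_1=G_z$ and $V=\sigma(\cdot,u)$:
$$\|\Delta Z(z)\|\le K_\sigma\varepsilon\sqrt{\mathcal G_T}+\Big(\int_RG_z(w)^2\,\|\Delta V(w)\|^2\,dw\Big)^{1/2}. \tag{5}$$
Put $m(t)=\sup_{s\le t,\,x}\|\Delta u(s,x)\|^2$. Since $|\Delta V|\le2K_\sigma$, (4) and (5) show that $m(T)<\infty$.

We also have $|\Delta V|\le L_\sigma|\Delta u|$. Take norms in (3), insert (5), and apply Cauchy–Schwarz to the drift term:
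$$\|\Delta u(t,x)\|\le K_\sigma\varepsilon\sqrt{\mathcal G_T}+L_\sigma\Big(\int_0^tH(t-s)m(s)\,ds\Big)^{1/2}+L_g\Big(D\mathcal G_T\int_0^tm(s)\,ds\Big)^{1/2}.$$
Raise this to the power $2\beta$ and apply Hölder's inequality to both integrals. The resulting bound increases with $t$, so
$$m(t)^\beta\le3^{2\beta-1}\Big[(K_\sigma^2\mathcal G_T\varepsilon^2)^\beta+\Big(L_\sigma^{2\beta}\mathcal G_{T,\alpha}^{\beta/\alpha}+(DL_g^2)^\beta\mathcal G_T^\beta T^{\beta/\alpha}\Big)\int_0^tm(s)^\beta ds\Big].$$
Gronwall's lemma gives $TD\,m(T)\le C_\alpha\varepsilon^2$. Hence
$$\mathcal W_2(\mu,\nu)^2\le\int_R\|\Delta u(z)\|^2dz\le TD\,m(T)\le2C_\alpha\mathcal H(\nu\mid\mu).\qquad∎$$

## 6. Comparison with the constants of [KS]

This section is not needed for the proof.

For $c=1$, the constant in [KS, Theorem 2.1] is $2\mathcal G_Te^{2L_g^2T^2}$. Ours is smaller, because $2x\le2x^2+\frac12$ and $e^{1/2}<2$.

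The constant printed in [KS, Theorem 2.2] is $C_\alpha$ with $L_\sigma^{2\beta}$ in place of $(DL_g^2)^\beta$. The drift estimate in [KS] produces the factor $DL_g^2$, which is lost in the lines that follow it. Our theorem gives the printed constant whenever $L_\sigma^2\ge DL_g^2$. This can always be arranged by enlarging the Lipschitz bound $L_\sigma$.

Without such a convention, no constant independent of $L_g$ can work. Take Neumann conditions, $T=D=1$, $a=\sigma=1$, $b=u_0=0$ and $g=\lambda u$. The spatial mean $Y$ of $u$ solves $dY=\lambda Y\,dt+dB$, where $B$ is a Brownian motion. So the 1-Lipschitz functional $\ell(u)=\int_Ru$ is centered Gaussian with variance
$$v=\lambda^{-2}\int_0^1(e^{\lambda s}-1)^2ds.$$
The measure $d\nu=e^{\ell-v/2}d\mu$ has relative entropy $v/2$ and gives $\ell$ mean $v$. Thus $T_2(C)$ forces $v^2\le\mathcal W_2(\mu,\nu)^2\le Cv$. Hence $C\ge v$, which tends to infinity with $\lambda$.
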